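# Elliptic genera of Deligne–Mumford stacks and of all phases of a gauged sigma model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the equivariant orbifold elliptic class is invariant under every crepant birational map of smooth Deligne–Mumford stacks with quasi-projective coarse spaces. This gives the elliptic McKay correspondence for all quotient singularities and answers a question of Borisov and Libgober. It implies that all phases of a Calabi–Yau gauged model that have a stable point have the same elliptic genus, for any reductive gauge group and including phases on walls. We also prove a level $N$ wall-crossing theorem for arbitrary weights. The proofs use the residue theorem on an elliptic curve and do not use weak factorization.

## 1. Introduction

### 1.1. Previous results

Libgober [Li1] defines the elliptic genus of a GIT quotient, or *phase*, as the contribution of a fixed component of a $\mathbb G_m$-action to the equivariant orbifold elliptic genus. His main theorem ([Li1, Theorem 5.3]; see also [Li2]) says that two phases have the same genus under two hypotheses. Both must be global quotients by one finite abelian group, and there must be a crepant birational morphism from one to the other.

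The strongest related results I know are these.

* Borisov–Libgober [BL1] and Wang [Wan] proved that K-equivalent smooth projective varieties have the same elliptic genus.
* Borisov–Libgober [BL2, Theorem 5.3] proved the McKay correspondence for elliptic classes of global quotients by finite groups, and Waelder [Wae] proved it equivariantly. The orbifold genus is defined for general orbifolds [DLM]. The open questions at the end of [BL2] ask for the extension of their results to smooth stacks and to varieties with quotient singularities. The analogue for orbifold Hodge numbers is due to Yasuda [Ya].
* H. Liu [Liu] treated two smooth GIT quotients separated by one simple wall with weights $\pm1$. Their level $N$ elliptic genera agree if the numbers of positive and negative weights are congruent modulo $N$.

For linear models, residue formulas for elliptic genera were derived physically in [BEHT]. Ontani [On] proved such a formula for the virtual chiral genus.

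### 1.2. New results

We work over $\mathbb C$, with the following conventions.

* A *stack* is a separated Deligne–Mumford stack of finite type, and $|X|$ is the coarse space of $X$. Morphisms need not be representable.
* An *orbifold* is a smooth stack with quasi-projective coarse space. Its generic stabilizer may be nontrivial.
* A *klt pair* $(X,D)$ is an orbifold with a simple normal crossing (snc) divisor $D=\sum(1-a_k)D_k$, where $a_k\in\mathbb Q_{>0}$.
* Chow groups have complex coefficients, and $T$ is a torus.

Let $I^2X$ be the stack of triples $(x,g,h)$, where $g,h$ are commuting automorphisms of $x\in X$. The elliptic class $\mathcal E(X,D)\in A_*(I^2X)$ is recalled in §2. For proper $X$, its degree is the orbifold elliptic genus.

**Theorem A.** *Let $(X_1,D_1)$ and $(X_2,D_2)$ be klt pairs with proper morphisms $p_i:X_i\to S$ to a stack $S$. If they are related by a crepant birational map over $S$, then*
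$$p_{1*}\mathcal E(X_1,D_1)=p_{2*}\mathcal E(X_2,D_2)\quad\text{in }A_*(I^2S).$$
*If all the data are $T$-equivariant, the same holds for the equivariant classes $\mathcal E^T$.*

**Corollary 1 (McKay correspondence).** *Let $(X,D)$ be a klt pair with trivial generic stabilizer, and let $\pi:X\to|X|$ be the coarse space map. Define $\Delta$ by $K_X+D=\pi^*(K_{|X|}+\Delta)$. Then $\pi_*\mathcal E(X,D)$ is the Borisov–Libgober singular elliptic class of $(|X|,\Delta)$.*

Every quasi-projective variety with quotient singularities occurs here as $|X|$, with $D=\Delta=0$.

**Corollary 2.** *In Theorem A let $T=\mathbb G_m$, let $S$ be a variety, and let $P$ be a proper connected component of $S^T$. Then the fixed components of $X_1$ over $P$ and those of $X_2$ over $P$ make the same total contribution to the equivariant elliptic genus. The equality persists on Libgober's diagonal $u=z$.*

Libgober's theorem is the case of a morphism between finite abelian global quotients, with $S=|X_2|$.

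Now let $G$ be reductive and let $V$ be a smooth irreducible quasi-projective $G\times T$-variety. Let $V\to S$ be a $G$-invariant, $T$-equivariant morphism to a variety. Write $\omega=\omega_V\otimes\det\mathfrak g$ for the canonical bundle of $[V/G]$.

A *phase* is an ample $G\times T$-linearized line bundle $\ell$ such that $V^s(\ell)\neq\emptyset$ and $V^{ss}(\ell)/\!/G$ is proper over $S$. Here stable points are required to have finite stabilizers. Properness is automatic if $V$ is projective over an affine variety and $S=\operatorname{Spec}\mathcal O(V)^G$.

In §5 we attach to every phase an equivariant class $\mathcal E^T(\ell)$ on $S$. When $V^{ss}(\ell)=V^s(\ell)$, it is the push-forward of the elliptic class of the orbifold $[V^s(\ell)/G]$.

**Theorem B.** *Suppose a positive power of $\omega$ is $G$-equivariantly isomorphic to the pull-back of a line bundle on $S$. Then $\mathcal E^T(\ell)$ is the same for all phases $\ell$.*

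This applies to every representation $G\to SL(V)$. The phases need not be adjacent, generic, or global quotients by finite groups.

The last theorem replaces the Calabi–Yau condition by a divisibility condition. The class $\mathcal E_L$ is obtained from $\mathcal E$ by weighting the sector $(x,g,h)$ by the inverse of the eigenvalue of $h$ on a line bundle $L$. For varieties, $\mathcal E_L=\mathcal E$.

**Theorem C.** *Let $V$ be projective over an affine variety and let $S=\operatorname{Spec}\mathcal O(V)^G$. Let $\ell_\pm$ be ample $G\times T$-linearized bundles with $V^{ss}(\ell_\pm)=V^s(\ell_\pm)$, possibly empty, and put $X_\pm=[V^s(\ell_\pm)/G]$. Put $\ell_t=(1-t)\ell_-+t\ell_+$ for rational $t\in[0,1]$. Assume one of the following:*

*(a) $G$ is a torus;*

*(b) the stabilizers of $\ell_t$-semistable points have dimension at most one for all $t$, and are finite for all but finitely many $t$.*

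*Let $L$ be a $G\times T$-linearized bundle with $\omega^{-1}\cong L^{N}$ as $G$-bundles. Then at $z=k/N$ with $N\nmid k$, the classes $\mathcal E^T_{L^k}(X_+)$ and $\mathcal E^T_{L^k}(X_-)$ have the same push-forward to $S$.*

Compared with [Liu], this allows arbitrary weights and orbifold quotients, with the root $L$ in place of Liu's congruence. Section 6 shows that the theorem is false without the twist by $L^k$, and false if neither (a) nor (b) is assumed.

### 1.3. Method and credit

All three theorems follow from Theorem 3.1, a statement about $\mathbb G_m$-actions. Master spaces are due to Thaddeus [Th], and the one in §4 is a stack version of Włodarczyk's birational cobordism [Wl]. Liu [Liu] applied the residue theorem on the elliptic curve to master spaces.

For general weights there are extra poles at torsion points. We account for them by localizing on all twisted sectors of the master space at once. This is related to the transfer argument in rigidity theorems [BT, DLM, Ha], and to the appearance of twisted sectors as poles in [BEHT].

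## 2. Preliminaries

### 2.1. The elliptic class

Fix $\tau$ in the upper half plane. Put $\Lambda=\mathbb Z+\mathbb Z\tau$ and $\mathbf e(x)=e^{2\pi ix}$. Let $\theta$ be the odd Jacobi theta function. It has simple zeros exactly on $\Lambda$, and
$$\theta(x+1)=-\theta(x),\qquad \theta(x+\tau)=-\mathbf e(-x-\tau/2)\,\theta(x).$$
For $\alpha,\beta\in\mathbb Q$ put
$$\psi_w(x;\alpha,\beta)=\mathbf e(\beta w)\,\frac{\theta(x+\alpha-\beta\tau-w)}{\theta(x+\alpha-\beta\tau)}.$$
This depends only on $(\alpha,\beta)$ modulo $\mathbb Z^2$. It is $1$-periodic in $x$, and it is multiplied by $\mathbf e(w)$ under $x\mapsto x+\tau$. For $a,b\in\mathbb Q$,
$$\psi_w(x;\alpha+a,\beta+b)=\mathbf e(bw)\,\psi_w(x+a-b\tau;\alpha,\beta).\tag{1}$$
Put $\varphi_w=x\psi_w$ if $(\alpha,\beta)\in\mathbb Z^2$, and $\varphi_w=\psi_w$ otherwise. This is a power series in $x$.

Let $(X,D)$ be a klt pair. The stack $I^2X$ is smooth and is finite over $X$. On a component $\Sigma$ of $I^2X$, a bundle from $X$ splits into eigenbundles, on which $(g,h)$ acts by $(\mathbf e(\alpha),\mathbf e(\beta))$. We record each Chern root $x$ of such an eigenbundle as a *labelled root* $(x;\alpha,\beta)$.

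Let $\xi_i$ be the labelled roots of $T_X$, and let $\eta_k$ be that of $\mathcal O(D_k)$. Define
$$\mathcal E(X,D)|_\Sigma=\prod_i\varphi_z(\xi_i)\prod_k\frac{\psi_{a_kz}(\eta_k)}{\psi_z(\eta_k)}\,\frac{\theta(z)}{\theta(a_kz)}.\tag{2}$$
**Throughout, either $z\notin\mathbb Q\Lambda$, or $D=0$ and $z\notin\Lambda$.** Then every factor of (2) is a power series in the roots. Components with $a_k=1$ contribute $1$.

We obtain $\mathcal E_L$ by multiplying (2) by $(h|_L)^{-1}$. Using equivariant roots gives $\mathcal E^T$, in the completed equivariant Chow group.

For global quotients, (2) is the class of [BL2, Li1], with Chern roots rescaled by $2\pi i$. The rescaling does not change the genus. The singular elliptic class of a pair $(Y,\Delta)$ is, in the same normalization, the push-forward of $\mathcal E(W,D_W)$. Here $W\to Y$ is a projective log resolution and $K_W+D_W$ is the pull-back of $K_Y+\Delta$.

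### 2.2. Results used

A vector bundle is *faithful* if each stabilizer acts faithfully on its fibre.

**(F1)** [Kr2, Theorem 4.4] Every orbifold is a quotient stack, and so has a faithful vector bundle.

**(F2)** [Te, §1.1] Take a reduced stack with a finite list of effective Cartier divisors. A sequence of blow-ups makes the stack smooth, and makes the union of the exceptional locus and the preimages of the divisors snc. It is an isomorphism where the stack is smooth and the list is snc. It is equivariant for group actions preserving the data. We apply it to arbitrary closed substacks by first blowing them up.

**(F3)** [Ki], [ER, Theorem 2.11] Let a reductive group $G$ act on a smooth variety $V$ with a good quotient and dense stable locus. There is a canonical $G$-morphism $V'\to V$, composed of smooth blow-ups and open immersions, with these properties. It is an isomorphism over $V^s$ and has snc exceptional divisor. The quotient $[V'/G]$ is a smooth Deligne–Mumford stack whose coarse space is projective over $V/\!/G$. Being canonical, the construction is equivariant for any torus action commuting with $G$.

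**(F4)** [EG], [Kr1, §5.3] Let $\mathbb G_m$ act on a stack, with equivariant parameter $u$. Push-forward from the fixed locus is an isomorphism on equivariant Chow groups after inverting $u$. On a smooth stack its inverse is $c\mapsto\sum_Fc|_F/\mathrm{eu}(\nu_F)$, where $F$ runs over the fixed components and $\nu_F$ is the normal bundle.

### 2.3. Crepant maps

Let $f:W\to X$ be a birational morphism of smooth stacks. The *crepant pull-back* $\Delta_W$ of a divisor $\Delta$ is defined by $K_W+\Delta_W=f^*(K_X+\Delta)$, that is, $\Delta_W=f^*\Delta-K_{W/X}$.

A birational map $X_1\dashrightarrow X_2$ over $S$ is an $S$-isomorphism of dense open substacks. Suppose the $X_i$ are orbifolds proper over $S$. Normalize $X_1\times_SX_2$ in the common open substack and apply (F2). This gives a *common model*: an orbifold $W$ that is proper and birational over both $X_i$. Its coarse space is quasi-projective because $W\to X_1\times X_2$ is projective.

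The map is *crepant* if $D_1$ and $D_2$ have the same crepant pull-back to $W$. This condition is independent of $W$ and is local on $S$.

**Lemma 2.1.** *Let $f:W\to X$ be as above, and let $\Delta=\sum(1-a_k)\Delta_k$ be snc with all $a_k\ge0$. Let $E\subset W$ be a prime divisor with coefficient $1-a$ in $\Delta_W$. Then $a>0$, unless $f(E)$ is dense in a component of an intersection of divisors $\Delta_k$ with $a_k=0$.*

*Proof.* On étale charts, $f$ is a generically étale map of smooth varieties. At the image of a general point of $E$, choose coordinates $x_i$ that include equations of the $\Delta_k$ through that point. Put $a_i=1$ for the other coordinates.

The pull-back of $\bigwedge dx_i/x_i$ has at most a simple pole along $E$. Hence $a\ge\sum a_i\operatorname{ord}_E(x_i)$. Outside the excluded case, the coordinates can be chosen so that some $x_i$ with $a_i>0$ vanishes on $f(E)$. ∎

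If $f(E)$ is a divisor with coefficient $1-a'$, for any $a'\in\mathbb Q$, then $a$ is $a'$ times the ramification index. Together with the lemma, this shows that an snc pair crepant birational to a klt pair is klt.

## 3. The residue theorem for master spaces

A *master space* over a stack $S$ consists of the following data.

1. An orbifold $M=[\tilde M/G]$, where $G$ is reductive and $\tilde M$ is a smooth quasi-projective $G\times\mathbb G_m$-variety.
2. A morphism $p:[\tilde M/(G\times\mathbb G_m)]\to S$ such that $M\to S$ is proper.
3. An invariant divisor $D$ such that $(M,D)$ is a klt pair, and an equivariant line bundle $L$ on $M$.
4. Two invariant open substacks $U_\pm\subset M$. Each is equivariantly isomorphic to the total space of a line bundle over an orbifold $Z_\pm$, with $\mathbb G_m$ scaling the fibres with weight $\pm1$. On $U_\pm$, the data $p,D,L$ are pulled back from data $p_\pm,D_\pm,L_\pm$ on $Z_\pm$, and $p_\pm$ is proper.

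We identify $Z_\pm$ with the zero sections. Either may be empty.

For a point $x$ of $M$, let $\Gamma_x\subset G\times\mathbb G_m$ be the stabilizer of a lift of $x$ to $\tilde M$. The projection $\rho:\Gamma_x\to\mathbb G_m$ has finite kernel. The point $x$ is fixed exactly when $\dim\Gamma_x=1$. In that case there is a unique isomorphism $\lambda_x:\mathbb G_m\to\Gamma_x^\circ$ with $\rho\lambda_x(t)=t^d$ and $d>0$. Conjugation preserves $\rho$, so $\lambda_x$ is central in $\Gamma_x$.

Write $\operatorname{wt}_x$ for the weight of $\lambda_x$ on an equivariant $\mathbb Q$-line bundle. Fixed points outside $Z_+\cup Z_-$ are called *interior*.

**Theorem 3.1.** *Suppose that at every interior fixed point*
$$\operatorname{wt}_x(L)=-z\operatorname{wt}_x(K_M+D).\tag{3}$$
*Then $p_{+*}\mathcal E_{L_+}(Z_+,D_+)=p_{-*}\mathcal E_{L_-}(Z_-,D_-)$ in $A_*(I^2S)$.*

*Proof.* **Step 1: one relation for each pair of roots of unity.** Let $\sigma\in\mathbb G_m^2$ be a pair of roots of unity. Let $M^\sigma$ be the stack of triples $(x,\gamma_1,\gamma_2)$, where $x\in M$, the elements $\gamma_i\in\Gamma_x$ commute, and $(\rho\gamma_1,\rho\gamma_2)=\sigma$.

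The $\gamma_i$ have bounded finite order, so the pairs fall into finitely many $G$-conjugacy classes. Taking one pair from each class,
$$M^\sigma=\bigsqcup\,[\tilde M^{\gamma_1,\gamma_2}/Z_G(\gamma_1,\gamma_2)].$$
Thus $M^\sigma$ is smooth and carries a $\mathbb G_m$-action. Its tangent bundle is the $(\gamma_1,\gamma_2)$-invariant part of $T_M$. It is finite over $M$ because $M$ is separated. Applying $p$ to triples gives a proper invariant morphism $M^\sigma\to I^2S$, again written $p$.

Equivariant bundles from $M$ split on $M^\sigma$ under $(\gamma_1,\gamma_2)$. So formula (2), with equivariant roots and the factor $(\gamma_2|_L)^{-1}$, defines a class $\mathcal E_\sigma$ on $M^\sigma$. Its push-forward lies in $A_*(I^2S)[[u]]$, and hence has no residue at $u=0$. By (F4),
$$\sum_{F\subset M^\sigma}r(F)=0,\qquad r(F):=\operatorname*{Res}_{u=0}\;p_*\frac{\mathcal E_\sigma|_F}{\mathrm{eu}(\nu_F)}.\tag{4}$$
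The sum is over the fixed components of $M^\sigma$. Since $\lambda_x$ is central, a triple is fixed exactly when $x$ is fixed. We will add the relations (4) over all $\sigma$.

**Step 2: the ends.** Over $Z_\pm$ we have $\Gamma_x=\operatorname{Aut}(x)\times\mathbb G_m$. So for every $\sigma=(\mathbf e(a),\mathbf e(b))$, the fixed components over $Z_\pm$ are copies of the components $\Sigma$ of $I^2Z_\pm$.

Let $(y;\alpha,\beta)$ be the labelled root on $\Sigma$ of the normal bundle of $Z_\pm$. The localized class in (4) is
$$\mathcal E_{L_\pm}(Z_\pm,D_\pm)|_\Sigma\cdot\psi_z(y\pm u;\alpha+a,\beta+b).$$
The last factor is regular at $u=0$ unless $(\alpha+a,\beta+b)\in\mathbb Z^2$, and this happens for exactly one $\sigma$. For that $\sigma$, expand in the nilpotent class $y$. Derivatives have no residue, so the residue is $\pm\theta(-z)/\theta'(0)$.

The ends therefore contribute in total
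$$\frac{\theta(-z)}{\theta'(0)}\Big(p_{+*}\mathcal E_{L_+}(Z_+,D_+)-p_{-*}\mathcal E_{L_-}(Z_-,D_-)\Big).\tag{5}$$

**Step 3: an interior component gives an elliptic function.** Let $F\subset M^\sigma$ be an interior fixed component. The conjugacy class of $\lambda=\lambda_x$, the integer $d$ and all weights are constant on $F$. Put $v=u/d$. A bundle of $\lambda$-weight $m$ on $F$ has equivariant roots $y+mv$, where the $y$ are its ordinary roots.

If $\mathcal O(D_k)$ has nonzero weight on $F$, then $F$ lies over $D_k$. Since $D$ is snc, the nonzero weight part of $T_M|_F$ surjects onto the direct sum of these bundles $\mathcal O(D_k)$. Their denominators $\psi_z(\eta_k)$ in (2) therefore cancel against tangent factors. Division by $\mathrm{eu}(\nu_F)$ replaces $\varphi_z$ by $\psi_z$ for all tangent roots of nonzero weight.

So $\mathcal E_\sigma|_F/\mathrm{eu}(\nu_F)$ is the Laurent expansion at $v=0$ of
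$$R_F(v)=c_F\prod_j\psi_{w_j}(y_j+m_jv;\alpha_j,\beta_j).\tag{6}$$
Here $j$ runs over the roots of $T_M|_F$ of weight $m_j\ne0$. We have $w_j=a_kz$ for the root belonging to $\mathcal O(D_k)$, and $w_j=z$ for the others. The class $c_F\in A^*(F)$ collects the factors of weight zero, the constants $\theta(z)/\theta(a_kz)$, and $(\gamma_2|_L)^{-1}$.

Expanding in the nilpotent roots makes $R_F$ a meromorphic function with values in a finite-dimensional subspace of $A^*(F)$. Its poles lie in $\mathbb Q\Lambda$. It is $1$-periodic, and $R_F(v+\tau)=\mathbf e(\kappa)R_F(v)$, where
$$\kappa=\sum_jm_jw_j=-z\operatorname{wt}(K_M+D).$$
By (3), $\kappa=\operatorname{wt}(L)$ is an integer. So $R_F$ is elliptic.

**Step 4: its residues are terms of (4).** Let $(a,b)\in(\mathbb Q/\mathbb Z)^2$ act on the disjoint union of the interior fixed loci of all the $M^\sigma$ by
$$(x,\gamma_1,\gamma_2)\mapsto\big(x,\ \gamma_1\lambda_x(\mathbf e(a)),\ \gamma_2\lambda_x(\mathbf e(b))\big).$$
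This is well defined because $\lambda_x$ is central. It commutes with the map to $I^2S$, because the connected group $\Gamma_x^\circ$ maps trivially to the finite group $\operatorname{Aut}(p(x))$.

The action multiplies $\sigma$ by $(\mathbf e(da),\mathbf e(db))$. So each component has finite stabilizer, and each orbit of components meets $M^{(1,1)}$. In particular there are finitely many orbits.

Identify the translate $(a,b)F$ with $F$. The labels in (6) become $(\alpha_j+m_ja,\ \beta_j+m_jb)$, and $c_F$ is multiplied by $\mathbf e(-b\operatorname{wt}L)$. By (1),
$$R_{(a,b)F}(v)=\mathbf e\big(b(\kappa-\operatorname{wt}L)\big)\,R_F(v+a-b\tau)=R_F(v+a-b\tau).$$
Consequently
$$\sum_{(a,b)\in(\mathbb Q/\mathbb Z)^2}r\big((a,b)F\big)=d\cdot p_*\sum_{v_0\in\mathbb Q\Lambda/\Lambda}\operatorname*{Res}_{v=v_0}R_F=0,$$
by the residue theorem on $\mathbb C/\Lambda$. Only finitely many terms are nonzero. Dividing by the order of the stabilizer of $F$ shows that $r$ sums to zero over the orbit of $F$.

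Now add the relations (4) over all $\sigma$. Only finitely many $r(F)$ are nonzero, and the interior ones cancel. Hence (5) vanishes. Since $\theta(-z)\neq0$, the theorem follows. ∎

## 4. Proof of Theorem A

### 4.1. Compactification

The following is an equivariant version of an argument in [Kr2].

**Lemma 4.1.** *Let $U$ be an orbifold with a $\mathbb G_m$-action and a faithful equivariant vector bundle of rank $n$. Then $U$ has an equivariant locally closed embedding in a proper orbifold $Q=[\tilde Q/GL_n]$, where $\tilde Q$ is a smooth quasi-projective $GL_n\times\mathbb G_m$-variety.*

*Proof.* Let $\tilde U$ be the frame bundle, so that $U=[\tilde U/G]$ with $G=GL_n$. The map $q:\tilde U\to|U|$ is affine and its fibres are the $G$-orbits. This can be checked étale locally on $|U|$, where $U$ is the quotient of an affine variety by a finite group.

Since $|U|$ is normal and quasi-projective, it has a $\mathbb G_m$-linearized ample bundle $A$. After replacing $A$ by a power, choose sections $s_i$ of $A$ whose nonvanishing loci are affine and cover $|U|$. For large $m$, each ring $\mathcal O(\tilde U_{s_i})$ is generated by finitely many $f_{ij}/s_i^m$ with $f_{ij}\in H^0(\tilde U,q^*A^m)$.

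Let $B$ be a finite-dimensional $G\times\mathbb G_m$-submodule containing all $s_i^m$ and $f_{ij}$. The resulting map $\tilde U\to\mathbb P(B^*)$ is a closed embedding over each $G$-invariant affine chart $\{s_i^m\ne0\}$. The orbits in $\tilde U$ are closed and have finite stabilizers. So $\tilde U$ lies in the stable locus of $\mathbb P(B^*)$. Now apply (F3) to $\mathbb P(B^*)^{ss}$. ∎

### 4.2. Change of variables

**Proposition 4.2.** *Let $f:Y\to X$ be a proper birational morphism of orbifolds. Let $(X,D)$ and $(Y,D_Y)$ be klt pairs, with $D_Y$ the crepant pull-back of $D$. Then $f_*\mathcal E(Y,D_Y)=\mathcal E(X,D)$ in $A_*(I^2X)$.*

*Proof.* We may assume $X$ is connected. Call $f$ *good* if $X$ and $Y$ have faithful bundles $E_X$ and $E_Y$ that are isomorphic over a dense open substack. In Steps 1–3 we assume that $f$ is good, and build a master space over $X$ with $Z_+=Y$ and $Z_-=X$.

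**Step 1: gluing the ends.** Fix an ample bundle $A$ on $|Y|$. Choose an effective Cartier divisor $H$ on $|X|$, with canonical section $s$. Take $H$ so large that over $X^\circ=X\setminus H$ the map $f$ is an isomorphism, $E_X\cong E_Y$, and $A$ is trivial.

Let $t$ be the coordinate on $\mathbb P^1$, and put
$$U_+=\operatorname{Tot}_Y\big(f^*\mathcal O(-H)\big),\qquad U_-=X\times(\mathbb P^1\setminus0).$$
Map $U_+$ to $X\times\mathbb P^1$ by $(y,w)\mapsto(f(y),\ t=sw)$. This identifies $\{t\neq0\}\subset U_+$ with $X^\circ\times\mathbb G_m\subset U_-$. Glue along this identification to obtain
$$\pi:U=U_+\cup U_-\to X\times\mathbb P^1.$$
The map $\pi$ is an isomorphism over the complement of $H\times0$. It is equivariant for the action that scales $w$ and $t$. The zero sections $Z_+=Y$ and $Z_-=X\times\infty$ have normal weights $+1$ and $-1$. The pull-backs of $E_Y$ and $E_X$ glue to a faithful equivariant bundle on $U$.

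To see that $U$ is an orbifold, perform the same gluing with $|X|$ in place of both $X$ and $Y$. The result $C$ is open in the blow-up of $|X|\times\mathbb P^1$ along $H\times0$, so it is quasi-projective. The map $U\to C$ is proper, as one sees on the two charts. Hence $U$ is separated. The pull-back of $A$ to $|U_+|$ glues with the trivial bundle on $|U_-|$ to a bundle that is ample relative to $C$. Hence $|U|$ is quasi-projective.

**Step 2: completing $U$.** Embed $U$ in $Q$ by Lemma 4.1. The map $U\to Q\times X\times\mathbb P^1$ is representable, separated and quasi-finite. By Zariski's main theorem, $U$ is dense and open in the normalization $M_1$ of $Q\times X\times\mathbb P^1$ in $U$.

The pull-backs of $D_Y$ and $D$ glue to an snc divisor $D_U$ on $U$. By (F2) there is an equivariant resolution $M\to M_1$, an isomorphism over $U$, such that $(M\setminus U)\cup\overline{\operatorname{Supp}D_U}$ is an snc divisor.

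The stack $M$ is projective over $Q\times X\times\mathbb P^1$. Pulling back $\tilde Q$ and the frame bundle of $E_X$ presents $M$ as required in §3. The map $\pi$ extends to a proper map $\pi:M\to X\times\mathbb P^1$. Let $p:M\to X$ be its first component.

Over the complement of $H\times0$, the dense open substack $U$ is already proper. Hence
$$\pi(M\setminus U)\subset H\times0.\tag{7}$$

**Step 3: the boundary.** Put $\Delta=D\times\mathbb P^1+X\times0+X\times\infty$, and write its crepant pull-back to $M$ as $D_M+Z_++Z_-$.

For a top form $\eta$ on $X$, we have $\eta\wedge dt/t=\eta\wedge dw/w$ locally on $U_+$. Therefore $D_M|_U=D_U$. The only components of $\Delta$ with coefficient $1$ are the disjoint divisors $X\times0$ and $X\times\infty$. By (7), no component of $M\setminus U$ dominates either of them. Lemma 2.1 now shows that $(M,D_M)$ is a klt pair.

The invariant form $dt/t$ trivializes $\omega_{\mathbb P^1}(0+\infty)$. So, as equivariant $\mathbb Q$-line bundles,
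$$K_M+D_M+Z_++Z_-=p^*(K_X+D).$$
The right side has weight zero at every fixed point, because $X$ has finite stabilizers. The bundles $\mathcal O(Z_\pm)$ have weight zero at interior fixed points. So (3) holds with $L$ trivial, and Theorem 3.1 with $S=X$ proves the proposition for good $f$.

**Step 4: general $f$.** A representable $f$ is good, by (F1) with $E_Y=f^*E_X$.

In general, choose faithful bundles $E_X$ and $E_Y$. Restrict $E_Y$ to a dense open substack $X^\circ$ over which $f$ is an isomorphism, and extend it to a coherent sheaf on $X$. Take the closure of $X^\circ$ in the Grassmannian of quotients of this sheaf of rank $\operatorname{rk}E_Y$, and apply (F2). This gives a representable proper birational morphism $h:X'\to X$, and a vector bundle $E'$ on $X'$ that generically equals $E_Y$.

Let $Y'$ be the common model of $Y$ and $X'$ over $X$ constructed in §2.3, with maps $g:Y'\to Y$ and $f':Y'\to X'$. The map $g$ is representable because $h$ is. By (F2) and Lemma 2.1, we may assume that the crepant pull-backs of $D$ make $X'$ and $Y'$ klt pairs.

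The bundles $h^*E_X\oplus E'$ and $g^*(f^*E_X\oplus E_Y)$ are faithful and generically isomorphic. So $f'$ is good, as are $g$ and $h$. Omitting the boundaries from the notation,
$$f_*\mathcal E(Y)=f_*g_*\mathcal E(Y')=h_*f'_*\mathcal E(Y')=h_*\mathcal E(X')=\mathcal E(X).\qquad∎$$

### 4.3. Theorem A and its corollaries

*Proof of Theorem A.* Choose a common model $W$ on which the common crepant pull-back is snc. It is klt by Lemma 2.1. Apply Proposition 4.2 to both maps $W\to X_i$ and push forward to $I^2S$.

For the equivariant statement let $T=\mathbb G_m^r$. Form the mixed spaces
$$X^{(n)}=X\times^T(\mathbb C^n\setminus0)^r\longrightarrow B_n=(\mathbb P^{n-1})^r.$$
These are Zariski locally products over $B_n$. The $X_i^{(n)}$ are orbifolds, since each $|X_i|$ has a $T$-linearized ample bundle. They are proper over $S^{(n)}$, and the pairs are crepant birational over it. Moreover $I^2(X^{(n)})=(I^2X)^{(n)}$.

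The class $\mathcal E(X_i^{(n)},D_i^{(n)})$ is the image of $\mathcal E^T(X_i,D_i)$ multiplied by the pull-back of $\mathcal E(B_n)$. This last factor is invertible, because $\theta(-z)\ne0$. Apply the non-equivariant statement, cancel the factor, and let $n\to\infty$. ∎

*Proof of Corollary 1.* A log resolution $(W,D_W)$ of $(|X|,\Delta)$ is crepant birational to $(X,D)$ over $|X|$. It is klt by §2.3. Apply Theorem A with $S=|X|$. ∎

*Proof of Corollary 2.* The contribution in question is
$$\operatorname{Ell}(X,D;P)(u,z)=\sum_F\int_F\frac{\mathcal E^T(X,D)|_F}{\mathrm{eu}(\nu_F)},$$
where $F$ runs over the fixed components of $I^2X$ lying over $P$. Apply (F4) to $I^2X$ and to $S$, in each degree. It shows that this Laurent series is the degree of the $P$-component of the localization of $p_*\mathcal E^T(X,D)$. By Theorem A it is the same for the two pairs.

As in (6), the series is the expansion at $u=0$ of a meromorphic function of $(u,z)$. So the two meromorphic functions agree. Their only denominators involving $u$ are powers of $\theta(mu/d+\alpha-\beta\tau)$ with $m\neq0$. None of these vanishes identically on a line $u=cz$ with $c\neq0$, so the identity restricts to every such line. This includes Libgober's diagonal when $T$ is a finite cover of his torus. ∎

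## 5. Phases: proof of Theorem B

Let $\ell$ be a phase. Apply (F3) to $V^{ss}(\ell)$ to obtain $V'\to V$, and put
$$X_\ell=[V'/G],\qquad D_\ell=-K_{V'/V}.$$
The divisor $K_{V'/V}$ is effective with snc support. So $(X_\ell,D_\ell)$ is a $T$-equivariant klt pair, proper over $S$.

Define $\mathcal E^T(\ell)$ to be the push-forward of $\mathcal E^T(X_\ell,D_\ell)$ to $S$. If $V^{ss}(\ell)=V^s(\ell)$, then $X_\ell=[V^s(\ell)/G]$ and $D_\ell=0$. By Theorem A, any equivariant crepant model of $(X_\ell,D_\ell)$ gives the same class. In particular one may use a finite global quotient model, as in [Li1], when one exists.

*Proof of Theorem B.* Let $\ell_1,\ell_2$ be phases. Since $V$ is irreducible, $[(V^s(\ell_1)\cap V^s(\ell_2))/G]$ is a dense $T$-invariant open substack of both $X_{\ell_i}$. This gives an equivariant birational map over $S$.

Crepancy is local on $S$, so we may assume that some $\omega^r$ has a nowhere vanishing $G$-invariant section $\eta$. Its pull-back to $X_{\ell_i}$ has divisor $-rD_{\ell_i}$. On a common model, both crepant pull-backs therefore equal $-\frac1r\operatorname{div}\eta$. Apply Theorem A. ∎

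By Corollary 2, the numerical genera of all phases over a proper component of $S^T$ agree as well.

**Singular phases.** Keep the hypothesis of Theorem B, and put $Y=V^{ss}(\ell)/\!/G$. Suppose the free stable orbits fill $Y$ outside codimension two. Then $\eta$ generates $\mathcal O(rK_Y)$, so a log resolution of $Y$ is crepant birational to $(X_\ell,D_\ell)$. Hence $Y$ is klt, and $\mathcal E^T(\ell)$ is the push-forward of its singular elliptic class.

**Geometric phases.** Suppose $X_\ell=\operatorname{Tot}_B(E^\vee)$ for a proper orbifold $B$, with $D_\ell=0$ and with $T=\mathbb G_m$ scaling the fibres. Let $Z\subset B$ be the zero locus of a transverse section of $E$. Then the genus of the phase at $u=z$ is the orbifold elliptic genus of $Z$.

Indeed, a labelled root $(y;\alpha,\beta)$ of $E$ contributes
$$\psi_z(z-y;-\alpha,-\beta)=\psi_z(y;\alpha,\beta)^{-1}.$$
The product of these factors is $\mathrm{eu}(E^{g,h})/\prod\varphi_z(y;\alpha,\beta)$. The substack $I^2Z\subset I^2B$ is cut out transversally by a section of $E^{g,h}$, and $T_Z=T_B-E$ in K-theory. So the integral over $I^2B$ equals $\deg\mathcal E(Z)$.

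Here are two standard models that fail the hypotheses of Libgober's theorem.

1. Let $\mathbb G_m$ act with weights $(1^6,-2,-4)$. This is the model of the threefold of type $(2,4)$ in $\mathbb P^5$. Its hybrid phase is a vector bundle over the stack $\mathbb P(2,4)$. It is simply connected and has nontrivial stabilizers, so it is not the stack quotient of a variety by a finite group.
2. Let $GL_k$ act on $\operatorname{Hom}(\mathbb C^n,\mathbb C^k)\oplus\bigoplus_j\det^{-d_j}$, where $2\le k<n$, $d_j>0$ and $\sum d_j=n$. One phase computes the genus of a Calabi–Yau complete intersection in $\operatorname{Gr}(k,n)$. The other has semistable points whose stabilizer contains $SL_k$.

In both cases Theorem B shows that the two phases have the same genus.

## 6. Level $N$: proof of Theorem C

**Step 1.** We first arrange the following condition.

$(*)$ If $x$ is $\ell_t$-semistable for some $t$, then no nontrivial one-parameter subgroup of $G_x$ has weight zero on both $\ell_+$ and $\ell_-$.

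*Case (a).* Twist both $\ell_\pm$ by a small rational character $\chi$. This does not change $X_\pm$. Indeed, by the Hilbert–Mumford criterion, semistability of a point means that $-\chi$ lies in one of finitely many closed polyhedra, and stability means that it lies in the interior. By hypothesis, $0$ is on the boundary of none of them.

Only finitely many subtori $G'$ occur as identity components of stabilizers. On each component of $V^{G'}$, the original $\ell_\pm$ have constant weights $w_\pm$. Semistability of a point of that component forces
$$(1-t)w_-+tw_++\chi|_{G'}=0.$$
If $\dim G'\ge2$, this confines $\chi$ to a proper affine subspace. If $\dim G'=1$, a failure of $(*)$ forces $\chi|_{G'}=-w_+$, which is again a proper affine subspace. Choose $\chi$ outside these finitely many subspaces and clear denominators.

*Case (b).* Suppose $(*)$ fails at $x$ and $t$. Then $t\neq1$, and $G_x^\circ\cong\mathbb G_m$ acts trivially on $\ell_+|_x$. Choose an invariant section $s$ of a power of $\ell_t$ such that $V_s$ is affine and contains $x$. The orbit $Gx$ is closed in $V_s$, since a boundary point would have a stabilizer of dimension at least two.

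A power $\ell_+^m$ has a nowhere vanishing invariant section on $Gx$. By reductivity it extends to an invariant section $s'$ on $V_s$. For all large $j$, the section $s's^j$ extends to $V$. So $x$ is $\ell_{t'}$-semistable for infinitely many $t'$, which contradicts (b).

**Step 2.** Following [Th], let $\hat V=\operatorname{Proj}_V\operatorname{Sym}(\ell_+\oplus\ell_-)$, linearized by $\mathcal O(1)$. Let $\mathbb G_m$ scale one summand. We have
$$H^0(\hat V,\mathcal O(m))=\bigoplus_{i+j=m}H^0(V,\ell_+^i\otimes\ell_-^j).$$
So every semistable point of $\hat V$ lies over an $\ell_t$-semistable point for some $t$. The semistable parts of the two distinguished sections are $V^s(\ell_\pm)$. Over $V^s(\ell_\pm)$, the whole complement of the opposite section is semistable.

Suppose some semistable point has infinite stabilizer. Passing to a closed orbit in $\hat V^{ss}$, we find one whose stabilizer is also reductive, and so contains a nontrivial one-parameter subgroup $\mu$. This point lies on neither section. So $\mu$ fixes three points of its fibre $\mathbb P^1$, and therefore has equal weights on $\ell_+$ and $\ell_-$. Its weight on some $\ell_t$ is zero by semistability. This contradicts $(*)$.

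Thus $M=[\hat V^{ss}/G]$ is an orbifold, proper over $S$. After inverting the $\mathbb G_m$-action if necessary, it is a master space with $Z_\pm=X_\pm$, with $D=0$, and with line bundle the pull-back of $L^k$.

**Step 3.** At an interior fixed point, $\lambda_x$ fixes three points of the fibre $\mathbb P^1$, so it acts trivially on that fibre. Hence
$$\operatorname{wt}_x(K_M)=\operatorname{wt}_x(\omega)=-N\operatorname{wt}_x(L).$$
This is condition (3) for $L^k$ and $z=k/N$. The same holds for the mixed spaces $M^{(n)}$ over $S^{(n)}$, since the directions along $B_n$ have weight zero. Apply Theorem 3.1 to these, and cancel $\mathcal E(B_n)$ as in §4.3. ∎

**The hypotheses are needed.** Let $N\ge2$.

* Let $\mathbb G_m$ act on $\mathbb C$ with weight $N$, and let $L$ have weight $1$. The two quotients are $B\mu_N$ and $\emptyset$. The untwisted genus of $B\mu_N$ is $N$, while the twisted genus is $\frac1N\sum_{g,h}h^{-k}=0$. So the twist cannot be dropped.
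* Let $GL_N$ act on $N\times N$ matrices by left multiplication. Then $\omega^{-1}=\det^N$. The two quotients are a point and $\emptyset$, with genera $1$ and $0$. So Theorem C, unlike Theorem B, fails for general walls of nonabelian groups.
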